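\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ck}{C_\ell}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal boundary regularity for kinetic equations]
{A short proof of optimal boundary regularity\\ for hypoelliptic kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
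Solutions of kinetic Fokker--Planck equations in nondivergence form, with a H\"older continuous diffusion matrix and zero influx, satisfy a kinetic $C^{1/2}$ estimate up to the boundary of a $C^{1,1}$ domain. We prove this theorem of Zhu using the maximum principle and explicit comparison functions. One barrier gives the sharp decay at the grazing set, and one doubling of variables turns this decay into the full estimate. The proof needs no interior regularity theory, boundary flattening, auxiliary boundary value problem, blow-up or iteration. We also give short proofs of the boundary estimates for rough coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^d$ be a bounded domain with $C^{1,1}$ boundary and outward unit normal $n_x$. For a function $f$ of $z=(t,x,v)\in\R\times\overline\Omega\times\R^d$, consider the equation
\begin{equation}\label{KFP}
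\LL f:=\partial_tf+v\cdot\nabla_xf-A:D_v^2f-B\cdot\nabla_vf=S,
\end{equation}
where $A=A(z)$ is symmetric and
\begin{equation}\label{bounds}
\lambda I_d\le A\le\Lambda I_d,\qquad |B|\le\Lambda(1+|v|^2),\qquad S\in L^\infty .
\end{equation}
The phase boundary $\{x\in\partial\Omega\}$ has an outgoing, an incoming and a grazing part,
\[
\Sigma_+=\{n_x\cdot v>0\},\qquad \Sigma_-=\{n_x\cdot v<0\},\qquad \Sigma_0=\{n_x\cdot v=0\},
\]
and data are prescribed on $\Sigma_-$ only. The estimates are stated in the cylinders
\[
G_r(z_0):=\big\{z:\ x\in\overline\Omega,\ \ t_0-r^2<t\le t_0,\ \ |x-x_0-(t-t_0)v_0|<r^3,\ \ |v-v_0|<r\big\}.
\]
For $0<\beta<1$, the kinetic H\"older seminorm is
\begin{gather*}
[f]_{\Ck^\beta(G)}:=\sup_{z\ne z'\in G}\frac{|f(z)-f(z')|}{N(z,z')^\beta},\\
N(z,z'):=\max\big\{|t-t'|^{1/2},\ |x-x'-(t-t')v'|^{1/3},\ |v-v'|\big\}.
\end{gather*}

\subsection{Main results}
As in \cite{Zhu}, solutions are classical. A solution in $G_2(z_0)$ is bounded and continuous there. Where $x\in\Omega$ and $t<t_0$, the derivatives $(\partial_t+v\cdot\nabla_x)f$, $\nabla_vf$, $D_v^2f$ exist, are continuous, and satisfy \eqref{KFP}. The bounds \eqref{bounds} are assumed throughout.

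Our purpose is to give a short proof of the following result. It is \cite[Theorem~1.4]{Zhu}, with the same hypotheses and the same dependence of the constant.

\begin{theorem}[Optimal H\"older regularity]\label{main}
Let $z_0\in\R^{1+2d}$, $\alpha\in(0,1)$ and $A\in\Ck^\alpha(G_2(z_0))$. If $f$ solves \eqref{KFP} in $G_2(z_0)$ and vanishes on $\Sigma_-$, then
\[
[f]_{\Ck^{1/2}(G_1(z_0))}\le C\big(\|f\|_{L^\infty(G_2(z_0))}+\|S\|_{L^\infty(G_2(z_0))}\big),
\]
with $C$ depending only on $d,\lambda,\Lambda,\Omega,|z_0|,\alpha$ and $[A]_{\Ck^\alpha(G_2(z_0))}$.
\end{theorem}

Similar comparisons give the two results of \cite{Zhu} in which $A$ has no regularity, namely Theorems~1.1 and~1.2 there. The norms below are taken over $G_2(z_0)$, or over its intersection with $\Sigma_-$.

\begin{theorem}[H\"older estimate on $\Sigma_0\cup\Sigma_-$]\label{rough}
Let $z_0\in\Sigma_0\cup\Sigma_-$ and $\alpha_b\in(0,1)$. If $f$ solves \eqref{KFP} in $G_2(z_0)$ and $f=f_b\in C^{\alpha_b}$ on $\Sigma_-$, then
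\[
|f(z)-f(z_0)|\le C|z-z_0|^{\beta}\big(\|f_b\|_{C^{\alpha_b}}+\|f\|_{L^\infty}+\|S\|_{L^\infty}\big)\quad\text{for }z\in G_1(z_0).
\]
Here $\beta\in(0,1)$ depends only on $\alpha_b,\lambda,\Lambda$, and $C$ depends also on $d,\Omega,|z_0|$.
\end{theorem}

\begin{theorem}[Decay at $\Sigma_-$]\label{decay}
Let $z_0\in\Sigma_-$ and $w_0=|n_{x_0}\cdot v_0|$. Suppose that $f$ solves \eqref{KFP} in $G_2(z_0)$ and vanishes on $\Sigma_-$. With $c,C>0$ depending only on $d,\Lambda,\Omega,|z_0|$, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $z\in G_1(z_0)$, we have $|f(z)|\le Cw_0^{-3}|z-z_0|\,(\|f\|_{L^\infty}+\|S\|_{L^\infty})$.
\item If $S=0$, $(t_0,x,v_0)\in G_1(z_0)$, $x\in\Omega$ and $|x-x_0|\le cw_0$, then
\[
|f(t_0,x,v_0)|\le\|f\|_{L^\infty}\exp\Big(1-\frac{w_0^3}{C\dist(x,\partial\Omega)}\Big).
\]
\end{enumerate}
\end{theorem}

The condition $|x-x_0|\le cw_0$ is absent from the statement in \cite{Zhu}, whose proof treats points on the normal through $x_0$. Some such condition is needed, because $v_0$ may be outgoing at other boundary points. The Schauder and Cordes--Nirenberg estimates of \cite[Theorem~1.3]{Zhu} are neither used nor reproved here.

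\subsection{Background and comments}
\subsubsection{Earlier proofs}
The exponent $\frac12$ is the degree of an explicit one-dimensional solution $\psi$, known from the study of integrated Brownian motion \cite{Gol,GJW}. This solution shows that Theorem~\ref{main} is sharp. For the model equation, exponents below $\frac12$ were reached in \cite{HJV}. For rough coefficients in divergence form, a small exponent was obtained in \cite{Sil,Zhu0}.

Zhu \cite{Zhu} flattens the boundary and uses $\psi$ as a barrier for constant coefficients. He then approximates $f$ at dyadic scales by solutions of boundary value problems with frozen coefficients. This requires derivative estimates up to $\Sigma_\pm$, a Cordes--Nirenberg estimate and a patching lemma. As Kim and Weidner \cite{KW} observe, the final absorption step presupposes that the $\Ck^{1/2}$ seminorm is finite.

The proof in \cite{KW} concerns weak solutions of equations in divergence form in $C^{2,\eps}$ domains. It combines a half-space Liouville theorem, a blow-up argument, and estimates away from $\Sigma_0$ based on \cite{RW}. It also covers nonzero influx and gives higher-order expansions, which we do not recover. Its authors report that barriers did not lead them to the exponent $\frac12$, in part because perturbing the coefficients loses a little of the exponent. The barrier below has no such loss, and we do not assume that the seminorm is finite.

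\subsubsection{The barrier}
Let $\rho$ measure the kinetic distance to $\Sigma_0$. Two corrections of slightly higher degree turn $\psi$ into a strict supersolution of the equation frozen at a point $z_1$, with margin $\rho^{\gamma-3/2}$ for a small $\gamma>0$. Freezing costs $|z-z_1|^{\alpha/3}\rho^{-3/2}$, which exceeds the margin near the rest of the grazing set. The remedy is to add $|z-z_1|^4$ to the distance from $\partial\Omega$. This forces $|z-z_1|\le\rho^{3/4}$, so the cost falls within the margin. The same term localizes the barrier.

\subsubsection{The doubling of variables}
We then compare $f(z)-f(z')$ with a function of degree $\frac12$. At each point, this function either increases along the relative transport or has a direction of strict concavity in velocity. Either property excludes a positive maximum. This single comparison covers the interior and the outgoing boundary, and it uses only the modulus of continuity of $A$.

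\subsubsection{Origin of the ideas}
The use of $\psi$ as a barrier is taken from the works above, and our Airy formula only rewrites its usual expression by Tricomi functions. Concave corrections of barriers and penalization of an outflow boundary are classical. The doubling method, with its matrix inequality, is due to Ishii and Lions \cite{IL}. The alternative between transport and concavity corresponds to the alternation of synchronous and reflection couplings in \cite{BCK}. Concave functions of a combination of position and velocity are used in \cite{EGZ}, and variables are doubled for kinetic equations in \cite{FP}, in both cases to study long-time contraction. What we add is the shifted barrier of Lemma~\ref{barrier} and the homogeneous modulus of Lemma~\ref{modulus}.

\subsection{Organization of the paper}
Section~\ref{sec-pre} fixes the notation and proves the maximum principle. Section~\ref{sec-rough} treats rough coefficients, and Section~\ref{sec-regular} proves Theorem~\ref{main}. A reader interested only in that theorem needs just Lemma~\ref{incoming} from Section~\ref{sec-rough}.

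\section{Preliminaries}\label{sec-pre}
\subsection{Notation}
We fix $z_0$ and write $G_r=G_r(z_0)$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\approx$, depend only on the quantities listed in the theorem being proved. Set
\[
\TT=\partial_t+v\cdot\nabla_x,\qquad \Gamma(u)=A\nabla_vu\cdot\nabla_vu,\qquad \Sigma_*=\Sigma_-\cup\Sigma_0 .
\]
By continuity, a solution that vanishes on $\Sigma_-$ vanishes on $\Sigma_*$. The chain rule reads
\begin{equation}\label{chain}
\LL(h(u))=h'(u)\LL u-h''(u)\Gamma(u).
\end{equation}

Let $\DD=(-\infty,t_0]\times\overline\Omega\times\R^d$. A point of $\DD$ is \emph{inner} if $t<t_0$ and $x\in\Omega$. Differential inequalities are always meant at inner points, and boundaries of subsets of $\DD$ are taken relative to $\DD$. Put
\[
\BB_\delta(z_1)=\{z\in\DD:|z-z_1|\le\delta\}.
\]
Fix $\delta_0=\delta_0(|z_0|)\in(0,1)$ such that $\BB_{\delta_0}(z_1)\subset G_{r+1/2}$ whenever $z_1\in G_r$ and $r\in\{1,\frac32\}$. On $G_2$, both $v$ and $B$ are bounded, and
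\begin{equation}\label{N}
c|z-z'|\le N(z,z')\le C|z-z'|^{1/3},\qquad N(z,z')\approx N(z',z).
\end{equation}

We may assume that $|S|\le\|S\|_{L^\infty}$ at every inner point. Indeed, at an exceptional point we replace $(A,B,S)$ by a subsequential limit of its values at nonexceptional points. This preserves \eqref{KFP}, because the derivatives of $f$ are continuous, and it does not change a continuous $A$.

\subsection{Normal variables}
Fix a regularized distance $y\in C^{1,1}(\R^d)\cap C^\infty(\Omega)$, with
\[
y>0\ \text{ in }\Omega,\qquad y=0\ \text{ and }\ \nabla y=-n_x\ \text{ on }\partial\Omega .
\]
To obtain one, take the Whitney extension \cite[Chapter~VI, \S2]{Stein} of the first-order jet of the signed distance on $\partial\Omega$. It is $C^{1,1}$ on $\R^d$ and smooth off $\partial\Omega$, and it can be modified away from $\partial\Omega$ to be positive in $\Omega$. We have $y\approx\dist(\cdot,\partial\Omega)$ in $\Omega$. Define
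\[
w(z)=v\cdot\nabla y(x),\qquad a(z)=A(z)\nabla y(x)\cdot\nabla y(x).
\]
Then $\Sigma_*=\{y=0,\ w\ge0\}$ and $\Sigma_+=\{y=0,\ w<0\}$. On $G_2$, the function $w$ is bounded and Lipschitz, and
\begin{equation}\label{yw}
\LL y=w,\qquad \nabla_vw=\nabla y,\qquad \LL w=D^2y\,v\cdot v-B\cdot\nabla y=O(1).
\end{equation}
Where $y$ is small, $\frac12\le|\nabla y|^2\le2$ and hence $\lambda/2\le a\le2\Lambda$.

\subsection{Maximum principle}
The following penalty keeps maxima away from $\Sigma_+$ and from the final time. With $w_-=\max\{-w,0\}$, let
\[
p=\frac{w_-^5}{y}+\frac1{t_0-t}.
\]
The first term is taken to be $0$ on $\Sigma_*$ and $+\infty$ on $\Sigma_+$, and the second to be $+\infty$ at $t=t_0$. Then $p\ge0$ is lower semicontinuous on $\DD$. Writing $s=w_-^3/y$, we get from \eqref{yw}
\begin{equation}\label{p}
\LL p=s^2-(5w_-\LL w+20a)s+(t_0-t)^{-2}\ge-C\quad\text{in }G_2 .
\end{equation}

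\begin{lemma}\label{max}
Let $\UU\subset G_2$ be compact and $u\in C(\UU)$. Suppose that, at the inner points of $\UU\setminus\partial\UU$, the function $u$ has the differentiability of a solution and $\LL u\le-c<0$. If $u\le0$ on $\partial\UU\cup(\Sigma_*\cap\UU)$, then $u\le0$ in $\UU$.
\end{lemma}

\begin{proof}
If $u-\eps p$ is positive somewhere, it attains a positive maximum at an inner point of $\UU\setminus\partial\UU$. There $0\le\LL(u-\eps p)\le-c+C\eps$, which is impossible for small $\eps$. So $u\le0$ at inner points, and everywhere by continuity.
\end{proof}

\section{Rough coefficients case}\label{sec-rough}
\subsection{Estimates near the incoming boundary}
In this subsection, no constant depends on $\lambda$.

\begin{lemma}\label{incoming}
There is $\eta\in(0,1)$ with the following property. Let $f$ solve \eqref{KFP} in $G_2$ with $|f|,|S|\le1$. Let $z_1\in G_{3/2}$, $0<s\le w(z_1)$ and $\BB=\BB_{\eta s}(z_1)$. Then $\BB\subset G_2$, $w\ge3s/4$ in $\BB$, and
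\[
|f(z)|\le\sup_{\Sigma_*\cap\BB}|f|+Cs^{-3}\big(y(x)+|z-z_1|^2\big)\quad\text{for }z\in G_2,
\]
where $\sup\emptyset=0$. In particular, if $f=0$ on $\Sigma_-$, then
\begin{equation}\label{linear}
|f|\le Cy\,w^{-3}\quad\text{in }G_{3/2}\cap\{w>0\}.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold for small $\eta$, because $w$ is bounded and Lipschitz. Let $W=y+\eta s|z-z_1|^2$. For small $\eta$, we have $\LL W\ge w-C\eta s\ge s/2$ in $\BB$. Also $W\ge\eta^3s^3$ on $\partial\BB$. Since $s$ is bounded, Lemma~\ref{max} applies to $\pm f-\sup_{\Sigma_*\cap\BB}|f|-Cs^{-3}W$. This proves the estimate in $\BB$. Outside $\BB$ it follows from $|f|\le1$. For \eqref{linear}, take $z=z_1$ and $s=w(z_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Part (i) is Lemma~\ref{incoming} with $z_1=z_0$ and $s=w_0$, since $y(x)\le C|z-z_0|$.

For (ii), let $z_1=(t_0,x,v_0)$, $s=w(z_1)$ and $y_1=y(x)$. If $c$ is small, then $s\ge w_0/2$. In the set $\BB$ of Lemma~\ref{incoming}, the function $E=|z-z_1|^2/(\eta s)^2$ satisfies $|\LL E|+\Gamma(E)\le C_1s^{-2}$ for some constant $C_1$. For $k\ge1$, put
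\[
W=\exp\big(2C_1k^2s^{-3}y+k(E-1)\big).
\]
By \eqref{chain} and $w\ge3s/4$, we have $\LL W\ge\frac12C_1k^2s^{-2}W>0$ in $\BB$. Moreover $W\ge1$ on $\partial\BB$. Lemma~\ref{max} gives
\[
|f(z_1)|\le\|f\|_{L^\infty}\exp(2C_1k^2s^{-3}y_1-k).
\]
The choice $k=s^3/(4C_1y_1)$ yields $|f(z_1)|\le\|f\|_{L^\infty}e^{1-k/2}$. If this $k$ is less than $1$, the same bound is trivial.
\end{proof}

\subsection{H\"older estimate near the grazing boundary}
\begin{proof}[Proof of Theorem~\ref{rough}]
After subtracting $f(z_0)$ and normalizing, we have $|f|,|S|\le1$, and $|f|\le|z-z_0|^{\alpha_b}$ on $\Sigma_*$. Set $k=4\Lambda+3$ and
\[
E_r=r^{-3}\big(y+|z-z_0|^4\big)+(w/r-k)^2,\qquad \UU_r=\{z\in\DD:E_r\le k^2+1\}.
\]
In $\UU_r$ we have $y\le Cr^3$, $|z-z_0|\le Cr^{3/4}$ and $-1\le w/r\le2k+1$. By \eqref{yw}, uniformly in $\UU_r$ as $r\to0$,
\[
r^2\LL E_r=w/r-2a+o(1),\qquad r\nabla_vE_r=2(w/r-k)\nabla y+o(1).
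\]
Let $r\le r_0$ with $r_0$ small. Where $|w/r-k|\le1$, we get $r^2\LL E_r\ge1$. Elsewhere, $r^2\LL E_r\ge1-k$ and $r^2\Gamma(E_r)\ge\lambda$. So, with $\nu=k/\lambda$, \eqref{chain} shows that
\[
W_r:=\frac{1-e^{-\nu E_r}}{1-e^{-\nu(k^2+1)}}\quad\text{satisfies}\quad \LL W_r\ge cr^{-2}\ \text{ in }\UU_r .
\]
Also $W_r\ge0$, and $W_r=1$ on $\partial\UU_r$. With $\omega(r)=\sup_{\UU_r}|f|$, Lemma~\ref{max} gives
\[
|f|\le Cr^{3\alpha_b/4}+\big(\omega(r)+Cr^2\big)W_r\quad\text{in }\UU_r .
\]
For a small $\theta=\theta(\Lambda)$, we have $E_r\le\theta^3(k^2+1)+(k+\theta)^2\le k^2+\frac12$ in $\UU_{\theta r}$. There $W_r\le\vartheta$ for some $\vartheta=\vartheta(\lambda,\Lambda)<1$. Thus $\omega(\theta r)\le\vartheta\,\omega(r)+Cr^{3\alpha_b/4}$. Iterating, we find $\omega(r)\le Cr^{\beta'}$ for $r\le r_0$, with $\beta'=\beta'(\alpha_b,\lambda,\Lambda)\in(0,\alpha_b]$.

Now let $z\in G_1\setminus\{z_0\}$ and $s=|z-z_0|^{1/6}$. If $w(z_0)\le s$, then $z\in\UU_{Cs}$, and so $|f(z)|\le Cs^{\beta'}$. (If $Cs>r_0$, use $|f|\le1$.) If $w(z_0)>s$, then Lemma~\ref{incoming} with $z_1=z_0$ gives $|f(z)|\le s^{\alpha_b}+Cs^3$. The theorem follows with $\beta=\beta'/6$.
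\end{proof}

\section{Regular coefficients case}\label{sec-regular}
We now work under the hypotheses of Theorem~\ref{main}, normalized so that $|f|,|S|\le1$ in $G_2$.

\subsection{The one-dimensional solution}
On $\HH=\{(Y,w)\in\R^2:Y\ge0\}\setminus\{(0,0)\}$, let $\rho=(Y^2+w^6)^{1/6}$. We say that $h\in C^\infty(\HH)$ has \emph{degree} $\mu$ if $h(r^3Y,rw)=r^\mu h(Y,w)$ for all $r>0$. Since the arc $\{\rho=1\}$ is compact, such a function satisfies
\begin{equation}\label{hom}
|\partial_Y^i\partial_w^jh|\le C\rho^{\mu-3i-j}\qquad(i+j\le2).
\end{equation}

\begin{lemma}\label{profile}
There is $\psi\in C^\infty(\HH)$ of degree $\frac12$ with $w\psi_Y=\psi_{ww}$. It vanishes on the ray $\{Y=0,\ w>0\}$, and $\psi>0>\psi_w$ on the rest of $\HH$.
\end{lemma}

\begin{proof}
Let $\Ai$ be the Airy function. For $Y>0$, define
\[
\psi=Y^{1/6}F(\xi),\qquad \xi=\frac{w}{(12Y)^{1/3}},\qquad F(\xi)=-e^{-2\xi^3/3}\big(\Ai'(\xi^2)+\xi\Ai(\xi^2)\big).
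\]
From $\Ai''(s)=s\Ai(s)$ we get
\[
F'=-e^{-2\xi^3/3}\Ai(\xi^2)<0,\qquad F''=2\xi F-4\xi^2F'.
\]
The second identity is the equation $w\psi_Y=\psi_{ww}$. For $s>0$, the classical formula \cite[(9.5.8)]{DLMF} reads
\[
\Ai(s)=s^{-1/4}e^{-\frac23s^{3/2}}m_0(s^{-3/2}),\qquad m_0(\tau)=c\int_0^\infty e^{-q}q^{-1/6}\big(1+\tfrac34q\tau\big)^{-1/6}\,dq .
\]
Here $m_0$ is positive and smooth on $[0,\infty)$. Differentiating gives $\Ai'(s)=-s^{1/4}e^{-\frac23s^{3/2}}m_1(s^{-3/2})$, with $m_1\in C^\infty([0,\infty))$ and $m_1(0)=m_0(0)$. Hence, with $w_+=\max\{w,0\}$,
\[
\psi=12^{-1/6}\,|w|^{1/2}\,e^{-w_+^3/(9Y)}\,(m_1\mp m_0)\big(12Y/|w|^3\big)\qquad\text{for }\pm w>0 .
\]
So $\psi$ extends smoothly to $\HH$. On $\{Y=0\}$ it vanishes for $w>0$, and is a positive multiple of $|w|^{1/2}$ for $w<0$. The formula also shows that $F(+\infty)=0$. Since $F'<0$, this gives $F>0$.
\end{proof}

\subsection{Sharp decay at the boundary}
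Set
\[
\gamma=\alpha/8,\qquad \chi=Y\rho^{\gamma-5/2},\qquad \Theta=\psi+\chi,\qquad W=\Theta-\Theta^{1+\gamma},
\]
so that $\chi$ has degree $\frac12+\gamma$. Given a base point $z_1$, we regard every function on $\HH$ as a function of $z$ through the substitution
\begin{equation}\label{shift}
Y=a(z_1)\,y(x)+|z-z_1|^4,\qquad w=w(z).
\end{equation}
The functions $\Theta$ and $W$ extend continuously by $0$ at $\rho=0$.

\begin{lemma}\label{barrier}
There is $\delta\in(0,\delta_0]$ such that, if $z_1\in G_{3/2}$ and $y(x_1)+|w(z_1)|\le\delta$, then
\[
\rho\le1,\qquad \tfrac12\Theta\le W\le\Theta,\qquad \LL W\ge1\qquad\text{in }\BB_\delta(z_1).
\]
\end{lemma}

\begin{proof}
Write $a_1=a(z_1)\in[\lambda/2,2\Lambda]$. In $\BB_\delta(z_1)$ we have $\rho\le C\delta^{1/3}$, so we may take $\rho$ as small as we wish. Since $0\le\Theta\le C\rho^{1/2}$, the first two assertions follow.

By \eqref{shift}, $|z-z_1|\le\rho^{3/4}$. Together with \eqref{N} and \eqref{yw}, this gives
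\[
\LL Y=a_1w+O(\rho^{3/2}),\qquad \nabla_vY=O(\rho^{9/4}),\qquad |a-a_1|\le C|z-z_1|^{\alpha/3}\le C\rho^{2\gamma}.
\]
For $h$ of degree $\mu$, the chain rule and \eqref{hom} now yield
\begin{align*}
\LL h&=h_Y\LL Y+h_w\LL w-h_{YY}\Gamma(Y)-2h_{Yw}\,A\nabla_vY\cdot\nabla y-a\,h_{ww}\\
&=a_1(wh_Y-h_{ww})+O\big(\rho^{\mu-3/2}+\rho^{\mu-1}+\rho^{\mu-7/4}+\rho^{\mu-2+2\gamma}\big).
\end{align*}
The last error is the largest, because $2\gamma<\frac14$. Taking $h=\psi$ and $h=\chi$, we obtain
\begin{equation}\label{LTheta}
\LL\Theta=a_1(w\chi_Y-\chi_{ww})+O(\rho^{2\gamma-3/2}),\qquad \nabla_v\Theta=\psi_w\nabla y+O(\rho^{\gamma-1/2}).
\end{equation}
By \eqref{chain},
\begin{equation}\label{LW}
\LL W=\big(1-(1+\gamma)\Theta^\gamma\big)\LL\Theta+\gamma(1+\gamma)\,\Theta^{\gamma-1}\,\Gamma(\Theta).
\end{equation}
The factor in front of $\LL\Theta$ lies in $[\frac12,1]$, and the last term is nonnegative.

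At $(Y,w)=(0,1)$ we have $w\chi_Y-\chi_{ww}=1$. By continuity and homogeneity, there is $c_1>0$ such that
\[
w\chi_Y-\chi_{ww}\ge\tfrac12\rho^{\gamma-3/2}\quad\text{in }\mathcal C:=\{0\le Y<c_1w^3\}.
\]
In $\mathcal C$, \eqref{LTheta} and \eqref{LW} therefore give $\LL W\ge c\rho^{\gamma-3/2}$.

Outside $\mathcal C$, Lemma~\ref{profile} and homogeneity give $|\psi_w|\ge c\rho^{-1/2}$. Hence $\Gamma(\Theta)\ge c\rho^{-1}$ by \eqref{LTheta}. Since $\Theta\le C\rho^{1/2}$ and $\LL\Theta\ge-C\rho^{\gamma-3/2}$, we find
\[
\LL W\ge c\rho^{\gamma/2-3/2}-C\rho^{\gamma-3/2}.
\]
In both regions, $\LL W\ge1$ for small $\rho$.
\end{proof}

\begin{proposition}\label{boundary}
For $z\in G_{3/2}$ and $z'\in\Sigma_*\cap G_2$, we have $|f(z)|\le CN(z,z')^{1/2}$.
\end{proposition}

\begin{proof}
We first show that, at every $z_1\in G_{3/2}$,
\begin{equation}\label{pointwise}
|f|\le C\big(y+|w|^3\big)^{1/6},\qquad\text{and}\qquad |f|\le Cy\,w^{-5/2}\ \text{ if }w>0 .
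\end{equation}
Suppose that $y+|w|\le\delta$ at $z_1$. On $\partial\BB_\delta(z_1)$ we have $W\ge\chi/2\ge Y/2\ge\delta^4/2$. By Lemma~\ref{barrier}, we may apply Lemma~\ref{max} to $\pm f-2\delta^{-4}W$. Evaluating at $z_1$ gives
\[
|f(z_1)|\le2\delta^{-4}\,\Theta\big(a(z_1)y(x_1),w(z_1)\big).
\]
The first bound follows from $\Theta\le C\rho^{1/2}$. The second follows because, for $w>0$ and $\rho\le1$, we have $\Theta(0,w)=0$ and $|\Theta_Y|\le Cw^{-5/2}$.

Suppose instead that $y+|w|>\delta$ at $z_1$. Then the first bound is trivial. The second is trivial if $y\ge\delta/2$, and follows from \eqref{linear} if $w\ge\delta/2$. This proves \eqref{pointwise}.

Now let $r=N(z,z')$, $w=w(z)$ and $w'=w(z')\ge0$. Then $r\le C$, $|x-x'|\le Cr^2$ and $|w-w'|\le Cr$. Taylor's formula at $x'$ gives
\[
y(x)\le\nabla y(x')\cdot(x-x')+Cr^4\le(t-t')w'+Cr^3\le|w|r^2+Cr^3 .
\]
If $w\le r$, then $|w|\le Cr$ and $y\le Cr^3$, and the first bound in \eqref{pointwise} gives the claim. If $w>r$, then $y\le Cwr^2$, and the second bound gives $|f(z)|\le Cr^2w^{-3/2}\le Cr^{1/2}$.
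\end{proof}

\subsection{A modulus for the doubling of variables}
For $U,X,V\in\R^d$, let
\[
g(U)=(1+|U|^2)^{3/8},\qquad \varphi(X,V)=250+|X|^2+g(V-X).
\]
Note that $|\nabla g|\le1$. For $\zeta=(T,X,V)$ with $T\ge0$, write $\|\zeta\|=\max\{T^{1/2},|X|^{1/3},|V|\}$. For $r>0$, put $(T_r,X_r,V_r)=(T/r^2,X/r^3,V/r)$, and define
\[
\Phi_r(\zeta)=r^{1/2}\big(T_r+\varphi(X_r,V_r)\big),\qquad \Phi(\zeta)=\inf_{r>0}\Phi_r(\zeta).
\]

\begin{lemma}\label{modulus}
The function $\Phi$ is continuous, and $\Phi(\zeta)\approx\|\zeta\|^{1/2}$. For $\zeta\neq0$, the infimum is attained at some $r\approx\|\zeta\|$. For this $r$, the quantities
\[
b=V_r\cdot\nabla_X\varphi(X_r,V_r),\qquad H=D^2g(V_r-X_r)
\]
satisfy $|b|\le C_0$ and $|H|\le C_0$ in operator norm. If moreover $T=0$, then
\begin{equation}\label{alt}
b\ge1\qquad\text{or}\qquad He\cdot e\le-c_0\ \text{ for some unit vector }e .
\end{equation}
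The constants $c_0,C_0>0$ and the implicit constants are absolute.
\end{lemma}

\begin{proof}
Since $|V|^{3/4}\le g(V-X)+|X|^{3/4}$, we have $T+\varphi(X,V)\ge c(1+\|\zeta\|^{3/4})$. Hence
\[
\Phi_r(\zeta)\ge c\big(r^{1/2}+r^{-1/4}\|\zeta\|^{3/4}\big),\qquad\text{while}\qquad\Phi_{\|\zeta\|}(\zeta)\le C\|\zeta\|^{1/2}\ \text{ for }\zeta\ne0 .
\]
So the infimum may be restricted to a compact range $r\approx\|\zeta\|$. Together with $\Phi(0)=0$, this proves the first two sentences. It also shows that $X_r,V_r$ are bounded, and hence so are $b$ and $H$.

Let $T=0$ and $U=V_r-X_r$. If $|U|\ge3$, take $e=U/|U|$. As $U$ is bounded,
\[
He\cdot e=\tfrac34(1+|U|^2)^{-13/8}\big(1-\tfrac14|U|^2\big)\le-c_0 .
\]
If $|U|<3$, we use the condition $\partial_r\Phi_r(\zeta)=0$. It reads
\[
\tfrac12\varphi(X_r,V_r)=6|X_r|^2+(U-2X_r)\cdot\nabla g(U).
\]
The left side exceeds $125$, whereas the right side is at most $107$ when $|X_r|\le4$. Thus $|X_r|>4$, and
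\[
b=(X_r+U)\cdot\big(2X_r-\nabla g(U)\big)\ge2|X_r|^2-7|X_r|-3\ge1.\qedhere
\]
\end{proof}

\subsection{Optimal H\"older regularity}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=\lambda c_0/C_0$ and $K=1+\kappa C_0+d\Lambda C_0$. For $t\ge t'$, put
\[
\zeta(z,z')=\big(K(t-t'),\ \kappa(x-x'-(t-t')v'),\ v-v'\big),
\]
so that $\Phi(\zeta(z,z'))\approx N(z,z')^{1/2}$. Fix an inner point $z_1\in G_1$, and let $\BB=\BB_{\delta_0}(z_1)\subset G_{3/2}$. For $\eps\in(0,1]$, set
\[
q(z)=2\delta_0^{-2}|z-z_1|^2+\eps p(z),\qquad u=f-q,\qquad u'=f+q .
\]
By \eqref{p}, $\LL u\le C$ and $\LL u'\ge-C$. We claim that, for a large $L$ independent of $\eps$ and $z_1$,
\begin{equation}\label{claim}
u(z)-u'(z')\le L\,\Phi(\zeta(z,z'))\qquad\text{for all }z,z'\in\BB\text{ with }t\ge t'.
\end{equation}

The claim implies the theorem. Apply it to $\pm f$ with $z=z_1$, let $\eps\to0$, and use \eqref{N}. This gives $|f(z_1)-f(z')|\le CN(z_1,z')^{1/2}$ for inner points $z'\in\BB$ with $t'\le t_1$. For $z'\notin\BB$, the same bound follows from $|f|\le1$. By symmetry and continuity, it holds for all pairs in $G_1$.

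\smallskip
\emph{Position of the maximum.} Suppose that \eqref{claim} fails. The difference of its two sides is upper semicontinuous, so it attains a positive maximum at some pair $(z,z')$. There
\[
q(z)+q(z')+L\,\Phi(\zeta(z,z'))<f(z)-f(z')\le2 .
\]
Hence $z\ne z'$, $N(z,z')\le CL^{-2}$, and neither point lies on $\partial\BB$, on $\Sigma_+$ or on $\{t=t_0\}$. For large $L$, neither point lies on $\Sigma_*$, by Proposition~\ref{boundary}. So both are inner points of $\BB\setminus\partial\BB$.

Let $r,b,H$ be given by Lemma~\ref{modulus} at $\zeta(z,z')$, and set $\ell=Lr^{-3/2}$. As $L\to\infty$, we have $r\le CL^{-2}\to0$ and $\ell\to\infty$. Since $\Phi\le\Phi_r$, with equality at $\zeta(z,z')$, the same pair maximizes
\[
u(z)-u'(z')-L\,\Phi_r(\zeta(z,z')),
\]
with $r$ now fixed. The last term is smooth.

\smallskip
\emph{The case $t>t'$.} Varying $z$ alone gives
\[
\TT u(z)=\ell(K+\kappa b),\qquad |\nabla_vu(z)|\le\ell r,\qquad D_v^2u(z)\le\ell H .
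\]
By the choice of $K$, we get $C\ge\LL u(z)\ge\ell(1-Cr)$. This is false for large $L$.

\smallskip
\emph{The case $t=t'$.} Moving both points along their characteristics for the same time gives
\[
\TT u(z)-\TT u'(z')=\ell\kappa b .
\]
Varying $v$ and $v'$ gives $|\nabla_vu(z)|,|\nabla_vu'(z')|\le\ell r$ and, for all $\xi,\xi'\in\R^d$,
\begin{equation}\label{matrix}
D_v^2u(z)\,\xi\cdot\xi-D_v^2u'(z')\,\xi'\cdot\xi'\le\ell\,H(\xi-\xi')\cdot(\xi-\xi').
\end{equation}
If the first alternative in \eqref{alt} holds, let $\nu=0$ and let $e$ be any unit vector. Otherwise, let $\nu=\lambda$ and take $e$ from \eqref{alt}. By the choice of $\kappa$, in both cases
\begin{equation}\label{gain}
\kappa b-4\nu\,He\cdot e\ge\min\{\kappa,3\lambda c_0\}>0 .
\end{equation}
Let $\sigma$ and $\sigma'$ be the nonnegative square roots of $A(z)-\nu\,e\otimes e$ and $A(z')-\nu\,e\otimes e$. Apply \eqref{matrix} to $(\xi,\xi')=(\sqrt\nu\,e,-\sqrt\nu\,e)$ and to each pair of corresponding columns of $\sigma$ and $\sigma'$. Adding the results, we obtain
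\[
A(z):D_v^2u(z)-A(z'):D_v^2u'(z')\le\ell\big(4\nu\,He\cdot e+C|\sigma-\sigma'|^2\big).
\]
Therefore
\[
C\ge\LL u(z)-\LL u'(z')\ge\ell\big(\kappa b-4\nu\,He\cdot e-C|\sigma-\sigma'|^2-Cr\big).
\]
We have $|A(z)-A(z')|\le CL^{-2\alpha}$, and the square root is uniformly continuous on bounded sets of nonnegative matrices. So $|\sigma-\sigma'|\to0$ as $L\to\infty$, uniformly in $f$, $\eps$ and $z_1$. By \eqref{gain}, the right side then tends to infinity. This contradiction proves \eqref{claim}.
\end{proof}

\end{document}
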